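\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\mat}[1]{\mathsf{#1}}

\begin{document}

\title[Capparelli type polynomial identities for every modulus and level]
{Polynomial identities of Capparelli type for every modulus and every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkovich and Uncu refined Capparelli's identities by expanding two alternating sums of $q$-binomial coefficients, taken over residue classes modulo $3$, in the products $(q;q)_L/(q;q)_{L-N}$. We extend their theorem to every modulus, every level and all boundary labels. We determine exactly when the expansion has non-negative coefficients, and in each such case we give the coefficients as explicit sign-free multisums. No coprimality is assumed. The proof rests on the Askey--Wilson integral and needs no computer algebra. Infinite hierarchies of sum-product identities follow for each modulus.
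\end{abstract}


\maketitle

\section{Introduction}\label{Sec:Intro}

We take $|q|<1$ and write $(x;q)_n:=\prod_{0\le i<n}(1-xq^i)$ for $n\in\Z_{\ge0}\cup\{\infty\}$. A symbol with several arguments stands for the product of the individual symbols, and $1/(q;q)_n$ is zero when $n<0$. The $q$-binomial coefficient $\qb{P+n}{n}_q$ equals $(q;q)_{P+n}/((q;q)_P(q;q)_n)$ if $P,n\ge0$, and vanishes otherwise. The primed coefficient $\qb{P+n}{n}'_q$ is the same, except that it equals $1$ whenever $n=0$.

Capparelli \cite{Cap_thesis} was led to the following theorem by the level $3$ standard modules of $A_2^{(2)}$. Proofs were given by Andrews \cite{Andrews_Cap} for $m=1$, and by Tamba and Xie \cite{TX} and Capparelli \cite{Cap}.

\begin{theorem}
Let $m\in\{1,2\}$. The partitions of $n$ into distinct parts $\not\equiv\pm m\pmod 6$ are equinumerous with the partitions of $n$ with no part equal to $m$ in which consecutive parts differ by at least $2$, and by at least $4$ unless their sum is divisible by $3$.
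\end{theorem}

Double sum forms of this theorem are due to Kanade and Russell \cite{KR_stair} and to Kur\c{s}ung\"oz \cite{Kur}. They are the limits $L\to\infty$ of two polynomial identities of Berkovich and Uncu \cite[Theorem 1.8]{BU}. For $d\ge3$ put
\[
\psi_d(j):=\begin{cases}1,& j\equiv0\pmod d,\\ -1,& j\equiv 1\pmod d,\\ 0,&\text{otherwise,}\end{cases}
\]
so that $\psi_3(j)$ is the Legendre symbol $\left(\frac{j+1}{3}\right)$.

\begin{theorem}[Berkovich--Uncu]\label{thm:BU}
For $L\in\Z_{\ge0}$,
\begin{align*}
\sum_{m,n\ge0}\frac{q^{2m^2+6mn+6n^2}(q;q)_L}{(q;q)_{L-2m-3n}(q;q)_m(q^3;q^3)_n}
&=\sum_{j\in\Z}\psi_3(j)q^{j^2}\qb{2L}{L-j}_q,\\
\sum_{v=0}^1\sum_{m,n\ge0}\frac{q^{2m^2+6mn+6n^2+m+3n+v(2m+3n+1)}(q;q)_L}{(q;q)_{L-2m-3n-v}(q;q)_m(q^3;q^3)_n}
&=\sum_{j\in\Z}\psi_3(j)q^{j^2+j}\qb{2L}{L-j}_q.
\end{align*}
\end{theorem}

Their proof compares recurrences found by computer, and they go on to derive infinite hierarchies with Bailey's lemma. Berkovich \cite{Berkovich} later found more identities with the same Legendre symbol. Sum sides for all principal characters of $A_2^{(2)}$, which include the products in the hierarchies built on Theorem~\ref{thm:BU}, were given by Kanade and Russell \cite{KR_A22}. All of this work concerns the modulus $3$.

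For other moduli there are many fermionic formulas for alternating sums of $q$-binomial coefficients \cite{Melzer,BMS,Welsh} and of $q$-trinomial coefficients \cite{BMO,BMP,Warnaar_tri,Warnaar_T,BfMW}. The general theory in \cite{BMS,Welsh} is built on a pair of coprime integers. Bressoud's identities \cite{Bressoud_even} belong to pairs with common factor $2$, and Theorem~\ref{thm:BU} belongs to the pair $(3,3)$. We have not found an extension of Theorem~\ref{thm:BU} to arbitrary moduli in the literature. Here we give one with no condition on common factors.

Fix integers $d\ge3$ (the \emph{modulus}), $\ell\ge1$ (the \emph{level}) and $s$, and integers $1\le a,b\le d-1$ of equal parity. With $p:=d+\ell$ define
\begin{equation}\label{eq:B}
B(L):=\sum_{j\in\Z}\left(q^{\frac{j(dpj+d(b+s)-pa)}{2}}\qb{2L}{L-dj-\frac{b-a}{2}}_q
-q^{\frac{(dj+a)(pj+b+s)}{2}}\qb{2L}{L-dj-\frac{b+a}{2}}_q\right).
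\end{equation}
By triangularity there are unique rational functions $A_N$ of $q^{1/2}$ such that
\begin{equation}\label{eq:A}
\sum_{N\ge0}\frac{(q;q)_L}{(q;q)_{L-N}}\,A_N=B(L)\qquad\text{for all }L\in\Z_{\ge0}.
\end{equation}
Theorem~\ref{thm:BU} evaluates $A_N$ for $d=\ell=3$, $a=b=1$ and $s=1,3$. We call a multisum \emph{sign-free} if its summand is a product of a power of $q$, of $q$-binomial coefficients in bases $q^k$, and of factors $1/(q^k;q^k)_n$. We call the parameters \emph{admissible} if
\begin{equation}\label{eq:adm}
0\le s\le\ell,\qquad a(s+1)\equiv(d-a)(\ell-s+1)\equiv0\pmod 2 .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
If the parameters are admissible, then \eqref{eq:A} holds with $A_N$ equal to the explicit sign-free multisum \eqref{eq:A_explicit}, which has at most $3\ell+d$ summation indices. If they are not admissible, then the expansion of some $A_N$ about $q=0$ has a negative coefficient, so no sign-free formula exists.
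\end{theorem}

The case closest to Theorem~\ref{thm:BU} is $a=b=1$, and we display it in full. Whenever $N_1\ge\dots\ge N_g\ge0$ are summation indices, we put $N_{g+1}:=0$ and $n_i:=N_i-N_{i+1}$. For odd $d$, with $\varepsilon_i:=i\bmod 2$, let
\[
Y_d(n;Q):=\sum_{\substack{N_1\ge\dots\ge N_{d-3}\ge0\\ N_1+\dots+N_{d-3}=n}}\ \prod_{i=1}^{d-3}
Q^{\frac{N_i^2+\varepsilon_in_i}{2}}\qb{n-N_1-\dots-N_i-\varepsilon_i+n_i}{n_i}'_Q .
\]
For even $d$, let $Y_d(n;Q)$ be the similar sum on the right of \eqref{eq:III} with $a=b=1$. In particular $Y_3(n;Q)=\delta_{n,0}$, while $Y_4(n;Q)$ is $Q^{n/2}$ for even $n$ and $0$ for odd $n$.

\begin{theorem}\label{thm:vacuum}
Let $d\ge3$, $\sigma\ge0$ and $r\ge s:=2\sigma+1$. Put $Q=q^r$, and let $\ell=r$ for odd $d$ and $\ell=2r$ for even $d$. Then, for $L\in\Z_{\ge0}$,
\begin{multline}\label{eq:vacuum}
\sum\frac{q^{\Phi}\,(q;q)_L}{(q;q)_{L-N}}\qb{\sigma}{v}_q\frac{Y_d(m_r;Q)}{(Q;Q)_{m_r}}
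\prod_{i=1}^r\frac{1}{(Q;Q)_{m_{i-1}-j_i}}\qb{m_i}{j_i}_Q\qb{j_i}{k_i}_Q\\
=\sum_{j\in\Z}\psi_d(j)\,q^{\frac{d+\ell}{d}\binom j2+(\sigma+1)j}\qb{2L}{L-j}_q .
\end{multline}
The left-hand sum is over $v,m_i,j_i,k_i\ge0$ $(1\le i\le r)$, with $m_0:=0$, $e_i:=m_{i-1}+m_i-2j_i+k_i$, $N:=v+e_1+\dots+e_r$ and
\[
\Phi:=\frac{N(N-s)+v(v+s)}{2}+\sum_{i=1}^r\left((i-1)e_i+r\binom{k_i}{2}\right)+r\sum_{i=1}^s(m_{i-1}-j_i+k_i).
\]
\end{theorem}

For $\ell=d$ the exponent on the right is $j^2+\sigma j$. The case $d=\ell=3$ is Theorem~\ref{thm:BU}. The next case, $d=\ell=4$, simplifies to
\begin{equation}\label{eq:d4}
\sum_{\substack{m,n,k\ge0\\ m\equiv n\ (\mathrm{mod}\ 2)}}
\frac{q^{\frac{(m+2n+2k)^2+m}{2}+n^2}(q;q)_L}{(q;q)_{L-m-2n-2k}(q;q)_m(q^2;q^2)_n(q^2;q^2)_k}
=\sum_{j\in\Z}\psi_4(j)q^{j^2}\qb{2L}{L-j}_q .
\end{equation}

Each modulus also carries two infinite hierarchies of sum-product identities.

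\begin{theorem}\label{thm:products}
Let $d\ge3$, $\rho\ge1$, $a=b=1$ and $s=2\rho-1\le\ell$, where $\ell$ is $4\rho-d$ or $6\rho-d$. Then the sign-free multisums \eqref{eq:A_explicit} satisfy
\[
\sum_{N\ge0}A_N=\frac{1}{(q;q)_\infty}\times
\begin{cases}
(q^{\rho},q^{(d-1)\rho},q^{d\rho};q^{d\rho})_\infty,&\ell=4\rho-d,\\[1mm]
(q^{\rho},q^{(2d-1)\rho},q^{2d\rho};q^{2d\rho})_\infty(q^{2(d-1)\rho},q^{2(d+1)\rho};q^{4d\rho})_\infty,&\ell=6\rho-d.
\end{cases}
\]
\end{theorem}

The idea of the proof is to pass from the base $q$ to the base $q^{\ell}$ or $q^{\ell/2}$. This lowers the level to $1$ or $2$, and the Askey--Wilson integral shows that it can be done without introducing signs.

Section~\ref{Sec:Background} lists the classical results that we use. The change of base is carried out in Section~\ref{Sec:Base}, and the lowest levels are evaluated in Section~\ref{Sec:Low}. Theorems~\ref{thm:main} and~\ref{thm:vacuum} are proved in Section~\ref{Sec:Pol}, and Theorem~\ref{thm:products} in Section~\ref{Sec:Hier}. We close with some open questions.

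\section{Some Useful Formulas}\label{Sec:Background}

Formulas \eqref{eq:qbin}--\eqref{eq:AW} can be found in \cite{GR}. We need the $q$-binomial theorem and two of its special cases,
\begin{gather}
\label{eq:qbin}\sum_{k\ge0}\frac{(y;q)_k}{(q;q)_k}x^k=\frac{(xy;q)_\infty}{(x;q)_\infty},\\
\label{eq:qbin2}(-x;q)_n=\sum_{k\ge0}q^{\binom k2}\qb nk_qx^k,\qquad \frac1{(x;q)_{n+1}}=\sum_{k\ge0}\qb{n+k}{k}_qx^k .
\end{gather}
For $n=\infty$ the $q$-binomial coefficients in \eqref{eq:qbin2} become $1/(q;q)_k$. The triple and quintuple product identities are
\begin{align}
\label{eq:JTP}\sum_{k\in\Z}(-1)^kq^{\binom k2}x^k&=(x,q/x,q;q)_\infty,\\
\label{eq:QPI}\sum_{k\in\Z}\left(q^{\frac{k(3k-1)}2}x^{3k}-q^{\frac{k(3k+1)}2}x^{3k+1}\right)&=(x,q/x,q;q)_\infty(qx^2,q/x^2;q^2)_\infty .
\end{align}
For $|t_i|<1$ the Askey--Wilson integral \cite[(6.1.1)]{GR} is
\begin{equation}\label{eq:AW}
\frac{(q;q)_\infty}{2\pi}\int_0^\pi\frac{(e^{2\mathrm i\vartheta},e^{-2\mathrm i\vartheta};q)_\infty\,d\vartheta}{\prod_{i=1}^4(t_ie^{\mathrm i\vartheta},t_ie^{-\mathrm i\vartheta};q)_\infty}
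=\frac{(t_1t_2t_3t_4;q)_\infty}{\prod_{i<j}(t_it_j;q)_\infty}.
\end{equation}

Next, let
\begin{equation}\label{eq:tau}
\tau_N(J):=\sum_{k+2m+J=N}\frac{q^{k^2/2}}{(q;q)_k(q;q)_m(q;q)_{m+J}},
\quad\text{so that}\quad
\sum_{N,J}\tau_N(J)t^NZ^J=\frac{(-tq^{1/2};q)_\infty}{(tZ,t/Z;q)_\infty}.
\end{equation}
Then $(q;q)_N\tau_N(J)$ is the $q$-trinomial coefficient $T_0$ of Andrews and Baxter \cite{AB}, normalized as in \cite{BU_elem}. Warnaar \cite[(10)]{Warnaar_tri} (see also \cite[Section 3]{BU_elem}) proved that
\begin{equation}\label{eq:Warnaar}
\sum_{N\ge0}\frac{(q;q)_L}{(q;q)_{L-N}}q^{N^2/2}\tau_N(J)=q^{J^2/2}\qb{2L}{L-J}_q .
\end{equation}
Applying \eqref{eq:Warnaar} to each term of \eqref{eq:B} gives
\begin{equation}\label{eq:AX}
A_N=q^{\frac{N^2}{2}-\frac{(a-b)^2}{8}}X_N,
\end{equation}
where
\begin{equation}\label{eq:X}
X_N:=\sum_{j\in\Z}\left(q^{\frac{j(d\ell j+ds-\ell a)}{2}}\tau_N\!\left(dj+\tfrac{b-a}{2}\right)-q^{\frac{(dj+a)(\ell j+s)}{2}}\tau_N\!\left(dj+\tfrac{b+a}{2}\right)\right).
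\end{equation}
Replace $j$ by $-j$ in the first term and by $-1-j$ in the second. Since $\tau_N(J)=\tau_N(-J)$, we see that $X_N$ and $A_N$ are invariant under the reflection
\begin{equation}\label{eq:reflect}
(a,b,s)\longmapsto(d-a,\,d-b,\,\ell-s).
\end{equation}
So is the condition \eqref{eq:adm}.

\section{A Sign-Free Change of Base}\label{Sec:Base}

Define Laurent polynomials $\phi_n$ and $\phi_n^*$ in $Z$, zero for $n<0$, by
\[
F(c):=\frac{(-\gamma c;Q)_\infty}{(cZ,c/Z;Q)_\infty}=\sum_{n\ge0}\phi_nc^n,\qquad
F^*(c):=\frac{(-\gamma Qc;Q)_\infty}{(QcZ,c/Z;Q)_\infty}=\sum_{n\ge0}\phi_n^*c^n .
\]
Up to normalization these are continuous big $Q$-Hermite polynomials. The use of $q$-Hermite polynomials for identities of this kind goes back to Rogers; see \cite{GIS}. Other change of base formulas appear in \cite{BIS,CSS}, and a trisection of a trinomial generating function underlies \cite{BU_elem}. Linearization through the Askey--Wilson integral is classical for $\gamma=0$; see \cite{ISV}.

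Directly from the products,
\begin{equation}\label{eq:contig}
(1-cZ)F(c)=(1+\gamma c)F^*(c),\qquad (1-c/Z)F^*(c)=F(Qc),
\end{equation}
or equivalently
\begin{equation}\label{eq:contig2}
\phi_n=\phi_n^*+\gamma\phi_{n-1}^*+Z\phi_{n-1},\qquad \phi_n^*=Q^n\phi_n+Z^{-1}\phi_{n-1}^* .
\end{equation}

\begin{lemma}\label{lem:Pieri}
Let $K_{m,n,j}(c):=\dfrac{c^{m+n-2j}}{(Q;Q)_{m-j}}\displaystyle\qb nj_Q$. Then
\begin{align}
\label{eq:P0}\phi_mF(c)&=\sum_{n,j\ge0}K_{m,n,j}(c)\,(-\gamma c;Q)_j\,\phi_n,\\
\label{eq:P1}\phi_m^*F^*(c)&=\sum_{n,j\ge0}K_{m,n,j}(c)\,Q^{m-j}(-\gamma Qc;Q)_j\,\phi^*_n,\\
\label{eq:P2}\phi_m^*F(c)&=\sum_{n,j\ge0}K_{m,n,j}(c)\Big((-\gamma c;Q)_{j+1}\,\phi_n^*+cQ^j(-\gamma c;Q)_j\,Z\phi_n\Big).
\end{align}
\end{lemma}

\begin{proof}
The coefficient of each power of $c$ is a polynomial in $\gamma$, so we may assume $|\gamma|<1$. Put $Z=e^{\mathrm i\vartheta}$ and
\[
\langle f\rangle:=\frac{(Q;Q)_\infty}{2\pi}\int_0^\pi f\,\frac{(Z^2,Z^{-2};Q)_\infty}{(-\gamma Z,-\gamma/Z;Q)_\infty}\,d\vartheta .
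\]
By \eqref{eq:AW} with parameters $x,c,y,-\gamma$,
\begin{equation}\label{eq:triple}
\langle F(x)F(c)F(y)\rangle=\frac{(-\gamma cxy;Q)_\infty}{(cx,xy,cy;Q)_\infty}.
\end{equation}
The case $c=0$ gives $\langle\phi_m\phi_n\rangle=\delta_{m,n}/(Q;Q)_n$. Now $\phi_n$ is a polynomial of degree $n$ in $Z+1/Z$. Hence $F(x)F(c)$ can be expanded in the $\phi_n$, and the coefficient of $\phi_n$ is $(Q;Q)_n$ times the coefficient of $y^n$ in \eqref{eq:triple}. By \eqref{eq:qbin},
\begin{equation}\label{eq:G0}
(cx;Q)_\infty F(x)F(c)=\sum_{n,j}\qb nj_Qx^jc^{n-j}(-\gamma c;Q)_j\,\phi_n .
\end{equation}
Multiplying each of $x,c,Z,\gamma$ by $Q^{1/2}$ turns this into
\begin{equation}\label{eq:G1}
(Qcx;Q)_\infty F^*(x)F^*(c)=\sum_{n,j}\qb nj_Qx^jc^{n-j}(-\gamma Qc;Q)_j\,\phi^*_n .
\end{equation}
Since $1-cx=(1-cZ)+cZ(1-x/Z)$, the relations \eqref{eq:contig} give
\[
(1-cx)F^*(x)F(c)=(1+\gamma c)F^*(x)F^*(c)+cZF(Qx)F(c).
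\]
We multiply by $(Qcx;Q)_\infty$ and use \eqref{eq:G1} and \eqref{eq:G0} to get
\begin{equation}\label{eq:G2}
(cx;Q)_\infty F^*(x)F(c)=\sum_{n,j}\qb nj_Qx^jc^{n-j}\Big((-\gamma c;Q)_{j+1}\phi_n^*+cQ^j(-\gamma c;Q)_jZ\phi_n\Big).
\end{equation}
Divide each of \eqref{eq:G0}--\eqref{eq:G2} by the infinite product on its left and compare the coefficients of $x^m$.
\end{proof}

Now let $r\ge1$, $Q=q^r$, $0\le s\le r$ and $c_i:=uq^{i-1}$. Sorting factors by their exponents modulo $r$ gives
\begin{equation}\label{eq:dissect}
\FF(u):=\frac{(-\gamma uq^s;q)_\infty}{(uq^sZ,u/Z;q)_\infty}=\prod_{i=1}^sF^*(c_i)\prod_{i=s+1}^rF(c_i).
\end{equation}
For $s\le\nu\le r+1$ define
\begin{equation}\label{eq:E}
E_n^{(\nu)}(u):=\sum_{\substack{m_i,j_i\ge0\\ m_0=0,\ m_r=n}}\ \prod_{i=1}^rK_{m_{i-1},m_i,j_i}(c_i)\,w_i,
\quad
w_i:=\begin{cases}
Q^{m_{i-1}-j_i}(-\gamma Qc_i;Q)_{j_i},& i\le s,\\
(-\gamma c_i;Q)_{j_i+1},& s<i<\nu,\\
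c_iQ^{j_i}(-\gamma c_i;Q)_{j_i},& s<i=\nu,\\
(-\gamma c_i;Q)_{j_i},& i>\nu.
\end{cases}
\end{equation}
A non-zero $K_{m,n,j}(c)$ has degree at least $|m-n|$ in $c$, so only terms with all $m_i\le N$ contribute to $u^N$. For $\gamma\in\{0,1\}$ the coefficients of $E_n^{(\nu)}(u)$ are sign-free multisums, by \eqref{eq:qbin2}.

\begin{theorem}\label{thm:base}
We have
\[
\FF(u)=\sum_{n\ge0}\Big(E_n^{(r+1)}(u)\,\phi_n^*+\sum_{\nu=s+1}^rE_n^{(\nu)}(u)\,Z\phi_n\Big).
\]
\end{theorem}

\begin{proof}
Start from $\phi_0^*=1$ and multiply by the factors of \eqref{eq:dissect} in order. Use \eqref{eq:P1} for the first $s$ factors. After that use \eqref{eq:P2} on the terms $\phi_m^*$ and \eqref{eq:P0} on the terms $Z\phi_m$. The index $\nu$ records the step at which the second term of \eqref{eq:P2} is chosen, and $\nu=r+1$ means that it is never chosen.
\end{proof}

\section{The Lowest Levels}\label{Sec:Low}

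We work in one of three settings. In each of them $1\le a\le d-1$, $Z=z^\theta$ and $\gamma=\theta-1$.
\[
\begin{array}{c|cc|l}
\text{setting}&\theta&\kappa&\text{conditions}\\\hline
\mathrm{I}&1&1&d\ge2\\
\mathrm{II}&2&2&d\ge3\text{ odd, }a\text{ odd}\\
\mathrm{III}&2&1&d\ge4\text{ even, }a\text{ odd}
\end{array}
\]
For $b\in\Z$ let $\LL_b$ be the linear functional on Laurent polynomials in $z$ given by
\[
\LL_b(z^D):=\omega(b-D),\qquad
\omega(\mu):=\begin{cases}\pm Q^{\frac{\mu^2-a^2}{4\kappa d}},&\mu\equiv\pm a\pmod{2d},\\0,&\text{otherwise.}\end{cases}
\]
It acts on power series coefficient by coefficient, and $\LL_b(zf)=\LL_{b-1}(f)$. Put
\[
\Lambda_n(b):=\LL_b(\phi_n),\qquad\Lambda_n^*(b):=\LL_b(\phi_n^*).
\]
The three lemmas below express these as sign-free multisums. In their statements $1\le b\le d-1$, and $b$ is odd in settings II and III.

\begin{lemma}\label{lem:sym}
If $f(z)=f(1/z)$, then $\LL_0(f)=0$ and
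\begin{equation}\label{eq:floor}
\LL_1(\phi_n^*f)=\LL_1(\phi_nf).
\end{equation}
In settings I and II we have $\Lambda_n^*(d)=0$ and
\begin{equation}\label{eq:star_from_plain}
\Lambda_n^*(b)=\sum_{0\le k<(d-b)/\theta}Q^{n-k}\Lambda_{n-k}(b+\theta k).
\end{equation}
In setting III we have
\begin{equation}\label{eq:plain_from_star}
\Lambda_n(b)=\sum_{k=0}^{b-1}\Lambda^*_{n-\lceil k/2\rceil}\big(b-2\lfloor k/2\rfloor\big).
\end{equation}
\end{lemma}

\begin{proof}
As $\omega$ is odd, $\LL_{-b}(f)=-\LL_b(f)$ for symmetric $f$. Hence $\LL_0(f)=0$ and $\LL_1(Zf)=\LL_{1-\theta}(f)=-\gamma\LL_1(f)$. The series $F(c)f$ is symmetric too, so \eqref{eq:contig} gives
\[
(1+\gamma c)\LL_1(F^*(c)f)=\LL_1((1-cZ)F(c)f)=(1+\gamma c)\LL_1(F(c)f).
\]
This is \eqref{eq:floor}.

The series $F^*$ is invariant under $Z\mapsto1/(QZ)$, so the coefficients $f_D$ of $z^D$ in $\phi_n^*$ satisfy $f_{-D}=Q^{-D/\theta}f_D$. Also $\omega(d+D)=-Q^{D/\kappa}\omega(d-D)$. When $\kappa=\theta$, the terms $D$ and $-D$ of $\Lambda_n^*(d)=\sum_Df_D\,\omega(d-D)$ therefore cancel.

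By \eqref{eq:contig2},
\[
\Lambda_n^*(b)=Q^n\Lambda_n(b)+\Lambda_{n-1}^*(b+\theta),\qquad
\Lambda_n(b)=\Lambda_n^*(b)+\gamma\Lambda_{n-1}^*(b)+\Lambda_{n-1}(b-\theta).
\]
Iterating the first relation until the argument reaches $d$ gives \eqref{eq:star_from_plain}. Iterating the second until the argument reaches $1$, and then using \eqref{eq:floor} with $f=1$, gives \eqref{eq:plain_from_star}.
\end{proof}

The next lemma is not new in substance. After $Q\mapsto1/Q$ it is a form of Melzer's identities \cite{Melzer,FW} in setting I, and of the half-lattice path identities of Blondeau-Fournier, Mathieu and Welsh \cite{BfMW} in setting II. We prove the version we need by the peak insertion method of \cite{Bressoud_paths,FW,BfMW}.

\begin{lemma}\label{lem:I_II}
In settings I and II let $g=d-\theta-1$, $\alpha_i=\max(i\bmod\theta,\,i+a+\theta-d)$ and $\beta_i=\max(i\bmod\theta,\,i+b+\theta-d)$. Then
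\begin{equation}\label{eq:I_II}
(Q;Q)_n\Lambda_n(b)=\sum\prod_{i=1}^gQ^{\frac{N_i^2+\alpha_in_i}{\theta}}\qb{P_i+n_i}{n_i}'_Q,
\qquad P_i:=n-\frac{2(N_1+\dots+N_i)+\alpha_i+\beta_i}{\theta}.
\end{equation}
The sum is over $N_1\ge\dots\ge N_g\ge0$ with $\theta n-2(N_1+\dots+N_g)\in\{|a-b|,|a-b|+2,\dots,a+b-2\}$.
\end{lemma}

\begin{proof}
Consider paths with $\lambda$ steps $\pm1$, whose vertices have positions $0,\dots,\lambda$. A \emph{peak} is a vertex preceded by an up step and followed by a down step. Let $\eta_v=Q^{v/\theta}$ if $\theta\mid v$, and $\eta_v=0$ otherwise. The \emph{weight} of a path is the product of $\eta_v$ over the positions $v$ of its peaks. The \emph{starred weight} has the extra factor $\eta_\lambda$ if the last step is up. Let $W_\lambda$ and $W_\lambda^*$ be the two generating functions of all step sequences, with $z$ marking the total displacement. Then $W_0=W_0^*=1$ and
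\begin{equation}\label{eq:W}
W_\lambda=zW_{\lambda-1}+z^{-1}W_{\lambda-1}^*,\qquad W_\lambda^*=\eta_\lambda zW_{\lambda-1}+z^{-1}W_{\lambda-1}^* .
\end{equation}
Solving \eqref{eq:contig2} for $\phi_n$ and $\phi_n^*$ gives
\[
(1-Q^n)\phi_n=Z\phi_{n-1}+(\gamma+Z^{-1})\phi_{n-1}^*,\qquad
(1-Q^n)\phi_n^*=Q^nZ\phi_{n-1}+(\gamma Q^n+Z^{-1})\phi_{n-1}^* .
\]
Comparison with $\theta$ applications of \eqref{eq:W} shows that $W_{\theta n}=(Q;Q)_n\phi_n$ and $W_{\theta n}^*=(Q;Q)_n\phi_n^*$.

We claim that $\LL_0(W_\lambda)=\LL_d(W_\lambda^*)=0$ for all $\lambda$. If $\theta\mid\lambda$ this is Lemma~\ref{lem:sym}. Let $\theta=2$ and $\lambda=2n+1$. Then $W_\lambda/(Q;Q)_n$ is the coefficient of $c^n$ in
\[
zF(c)+z^{-1}F^*(c)=(z+z^{-1})F(c)/(1+c),
\]
which is symmetric. Moreover $W_\lambda^*$ contains only odd powers of $z$, while $d$ is odd and $\omega$ vanishes on even integers. This proves the claim.

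Apply $\LL_b$ to \eqref{eq:W} for all $1\le b\le d-1$, and note that $\LL_b(1)=\delta_{a,b}$ in this range. We obtain the recurrences, boundary conditions and initial conditions that determine the generating functions of paths from height $a$ to height $b$ inside $[1,d-1]$. So $(Q;Q)_n\Lambda_n(b)$ is the total weight of such paths with $\theta n$ steps.

Put $h=d-\theta$. Call a path from $a$ to $b$ \emph{$i$-good} if its heights are at least $1$ and its peaks have positions $\equiv i\pmod\theta$ and heights at most $h-i$. The paths of non-zero weight that we are counting are exactly the $0$-good ones. (In setting II a peak at an even position has odd height, so it cannot have height $d-1$.)

Let $\pi_0$ be $0$-good. Let $N_i$ be the number of peaks of $\pi_{i-1}$, and let $\pi_i$ arise from $\pi_{i-1}$ by deleting the two steps at each peak. This preserves the end heights and the minimal height. We recover $\pi_{i-1}$ by inserting up-down pairs at positions $v_1\le\dots\le v_{N_i}$ of $\pi_i$, and the multisets that occur are exactly those containing every peak of $\pi_i$. The new peaks have positions $v_k+2k-1$ and lie one unit above the vertices $v_k$. Hence $\pi_{i-1}$ is $(i-1)$-good if and only if $\pi_i$ is $i$-good and the $n_i$ remaining members of the multiset are $\equiv i\pmod\theta$ and have heights at most $h-i$.

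In an $i$-good path with $\lambda$ steps, a vertex higher than $h-i$ lies on the initial descent or on the final ascent. So the vertex $v$ has height at most $h-i$ exactly when $a-v\le h-i$ and $b-(\lambda-v)\le h-i$. The positions available in $\pi_i$ are thus $\alpha_i,\alpha_i+\theta,\dots,\alpha_i+\theta P_i$, and there are none if $P_i<0$. The peak positions of $\pi_{i-1}$ add up to $N_i^2+\sum v_k$. Summing over the insertions therefore multiplies the weight by the $i$th factor in \eqref{eq:I_II}.

Finally, a $g$-good path has no peaks, since $h-g=1$. It is a descent followed by an ascent. There is one such path of each length $|a-b|,|a-b|+2,\dots,a+b-2$, and none of any other length.
\end{proof}

The sums in setting III are relatives of the superconformal polynomials of \cite{BMO}. The two iterations in the next proof are matrix analogues of transformations of Warnaar \cite{Warnaar_T} and Burge \cite{Burge}.

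\begin{lemma}\label{lem:III}
In setting III let $g=\lfloor(d-2)/4\rfloor$ and $\alpha_i=\max\left(0,\,i-\frac{a-1}{2},\,i-\frac{d-1-a}{2}\right)$, and define $\beta_i$ in the same way from $b$. Then
\begin{equation}\label{eq:III}
(Q;Q)_n\Lambda_n^*(b)=Q^{\frac n2+\frac{b-a}{4}}\sum Q^{\frac{k^2+N_1^2}{2}+N_2^2+\dots+N_g^2}\qb{N_1}{k}_Q\ \prod_{i=1}^gQ^{\alpha_in_i}\qb{P_i+n_i}{n_i}'_Q,
\end{equation}
where $P_i:=n-k-N_1-2(N_2+\dots+N_i)-\alpha_i-\beta_i$. The sum is over $k\ge0$ and $N_1\ge\dots\ge N_g\ge0$ with
\[
n-k-N_1-2(N_2+\dots+N_g)-\tfrac12|a-b|\in2\Z_{\ge0}.
\]
If $d\equiv2\pmod4$, the $q$-binomial coefficient with $i=g$ is to be replaced by $\qb{P_g/2+n_g}{n_g}'_{Q^2}$.
\end{lemma}

\begin{proof}
\emph{A system of $Q$-difference equations.} Put $\zeta=Q^{1/2}Z$ and
\[
T(t):=F^*(tQ^{-1/2})=\frac{(-tQ^{1/2};Q)_\infty}{(t\zeta,t/\zeta;Q)_\infty},\qquad x_b(t):=Q^{\frac{a-b}{4}}\LL_b(T(t)).
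\]
The functional $Q^{(a-b)/4}\LL_b$ sends $\zeta^J$ to $\tilde\omega(b-2J)$, where $\tilde\omega(\mu)=\pm Q^{(\mu(\mu-d)-a(a-d))/(4d)}$ for $\mu\equiv\pm a\pmod{2d}$, and $\tilde\omega(\mu)=0$ otherwise. From $(1-t\zeta)(1-t/\zeta)T(t)=(1+tQ^{1/2})T(Qt)$ we get
\begin{equation}\label{eq:bulk}
(1+t^2)x_b(t)-t\,x_{b-2}(t)-t\,x_{b+2}(t)=(1+tQ^{1/2})\,x_b(Qt).
\end{equation}
Applying $\LL_1$ to the second relation in \eqref{eq:contig} and using \eqref{eq:floor} gives the first of the equations
\begin{equation}\label{eq:walls}
x_1(t)-t\,x_3(t)=x_1(Qt),\qquad x_{d-1}(t)-t\,x_{d-3}(t)=x_{d-1}(Qt).
\end{equation}
The second follows from the first, because $x_b$ is invariant under $(a,b)\mapsto(d-a,d-b)$. Indeed $\tilde\omega$ is invariant under $(a,\mu)\mapsto(d-a,d-\mu)$, and $T$ is invariant under $\zeta\mapsto1/\zeta$.

\emph{Two iterations.} Consider matrices indexed by an interval of at least two integers. Let $\mat A$ be the adjacency matrix of the interval, $\mat P=\mathrm{diag}(0,1,\dots,1,0)$ and $\mat M(t)=\mat I-t\mat A+t^2\mat P$. Direct multiplication shows that $\mat G(t):=\mat M(t)^{-1}$ has entries $t^{|h-h'|}/(1-t^2)$. Define
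\[
\mat S_m:=\mat G(t)\mat G(Qt)\cdots\mat G(Q^mt),\qquad
\mat H_m:=\mat G(t)\mat P\mat G(Qt)\mat P\cdots\mat P\mat G(Q^mt).
\]

For the interval $[1,d/2]$ and the vector $\mathbf x=(x_1,x_3,\dots,x_{d-1})$, equations \eqref{eq:bulk} and \eqref{eq:walls} say that $\mat M(t)\mathbf x(t)=(\mat I+tQ^{1/2}\mat P)\mathbf x(Qt)$. Let $\mathbf y_n:=(Q;Q)_n[t^n]\mathbf x(t)$. For $n\ge1$ we obtain
\[
\mathbf y_n-\mat A\mathbf y_{n-1}+(1-Q^{n-1})\mat P\mathbf y_{n-2}=Q^{n-1/2}\mat P\mathbf y_{n-1}.
\]
So $\mathbf y(t):=\sum_n\mathbf y_nt^n$ satisfies $\mat M(t)\mathbf y(t)=\mathbf y_0+tQ^{1/2}(1+tQ^{1/2})\mat P\mathbf y(Qt)$. By iteration,
\begin{equation}\label{eq:iter1}
\mathbf y(t)=\sum_{m\ge0}t^mQ^{m^2/2}(-tQ^{1/2};Q)_m\,\mat H_m\,\mathbf y_0 .
\end{equation}
Here $\mathbf y_0$ is the unit vector with index $\bar a:=(a+1)/2$, and we want the component $\bar b:=(b+1)/2$.

On any interval of at least two integers, $\Sigma(t):=\sum_m\xi^m\mat S_m$ satisfies $\mat M(t)\Sigma(t)=\mat I+\xi\Sigma(Qt)$. So $\mat R_n:=(\xi;Q)_{n+1}[t^n]\Sigma(t)$ obeys
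\[
\mat R_n-\mat A\mat R_{n-1}+(1-\xi Q^{n-1})\mat P\mat R_{n-2}=\delta_{n,0}\mat I .
\]
For $\mat R(t):=\sum_n\mat R_nt^n$ this reads $\mat M(t)\mat R(t)=\mat I+\xi t^2Q\,\mat P\mat R(Qt)$, whence $\mat R(t)=\sum_j\xi^jt^{2j}Q^{j^2}\mat H_j$. Dividing $\mat R_n$ by $(\xi;Q)_{n+1}$ with the help of \eqref{eq:qbin2}, we find
\begin{equation}\label{eq:iter2}
[t^n]\mat S_m=\sum_{j=0}^mQ^{j^2}\qb{n+m-j}{m-j}_Q[t^{n-2j}]\mat H_j\qquad(n\ge0).
\end{equation}

\emph{Shrinking the interval.} Let $I_i=[1+i,\,d/2-i]$ and
\[
C_i(m):=\frac{1}{(t^2;Q^2)_{m+1}}\sum_{h_1,\dots,h_m\in I_i}\ \prod_{j=0}^m(tQ^j)^{|h_j-h_{j+1}|},\qquad h_0:=\bar b,\quad h_{m+1}:=\bar a .
\]
The $(\bar b,\bar a)$ entry of $\mat H_m$ in \eqref{eq:iter1} is $C_1(m)$, and $C_i(0)=t^{|\bar a-\bar b|}/(1-t^2)$ for every $i$. For $1\le i\le g$ let $a_i,b_i$ be the points of $I_i$ nearest to $\bar a,\bar b$. Their distances from $\bar a,\bar b$ are $\alpha_i,\beta_i$.

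Suppose that $|I_i|\ge2$, and form $\mat S_m$ and $\mat H_j$ on $I_i$. For $m,j\ge1$,
\begin{equation}\label{eq:clip}
C_i(m)=t^{\alpha_i+\beta_i}Q^{\alpha_im}(\mat S_m)_{b_i,a_i},\qquad
C_{i+1}(j)=t^{\alpha_i+\beta_i}Q^{\alpha_ij}(\mat H_j)_{b_i,a_i}.
\end{equation}
For $j=0$ the two sides of the second equation still agree in degrees at least $\alpha_i+\beta_i$. Indeed, $\alpha_i+\beta_i+|a_i-b_i|=|\bar a-\bar b|$ if $a_i\ne b_i$, and $\alpha_i+\beta_i-|\bar a-\bar b|\in2\Z_{\ge0}$ if $a_i=b_i$. So \eqref{eq:iter2} gives
\begin{equation}\label{eq:step}
[t^n]C_i(m)=\sum_{j=0}^mQ^{j^2+\alpha_i(m-j)}\qb{n-\alpha_i-\beta_i+m-j}{m-j}'_Q[t^{n-2j}]C_{i+1}(j)
\end{equation}
for $m\ge1$ and $n\ge\alpha_i+\beta_i$. If $m\ge1$ and $n<\alpha_i+\beta_i$, both sides vanish by \eqref{eq:clip}. If $m=0$, the formula is trivial. Hence \eqref{eq:step} holds for all $m$ and $n$.

Now put $m=N_1$ in \eqref{eq:iter1}, expand $(-tQ^{1/2};Q)_{N_1}$ by \eqref{eq:qbin2}, and apply \eqref{eq:step} with $(m,j)=(N_i,N_{i+1})$ as long as $|I_i|\ge2$. If $4\mid d$, then $I_{g+1}$ is empty and $C_{g+1}(j)=0$ for $j\ge1$. Otherwise $I_g$ is a single point, and $C_g(m)=t^{\alpha_g+\beta_g}Q^{\alpha_gm}/(t^2;Q^2)_{m+1}$ for $m\ge1$. In both cases we arrive at the sum in \eqref{eq:III}. The prefactor comes from $[t^n]x_b=Q^{(a-b)/4-n/2}\Lambda_n^*(b)$.
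\end{proof}

\section{New Polynomial Identities}\label{Sec:Pol}

Fix one of the three settings and a label $b$ as in the lemmas of Section~\ref{Sec:Low}. Suppose that $r:=\kappa\ell/\theta$ is an integer and that $0\le s\le r$, and put $Q=q^r$. Define
\begin{equation}\label{eq:Gamma}
\Gamma(u):=\begin{cases}
\displaystyle\sum_{n\ge0}E_n^{(s)}(u)\Lambda_n(1),& b=1,\\[4mm]
\displaystyle\sum_{n\ge0}\Big(E_n^{(r+1)}(u)\Lambda_n^*(b)+\sum_{\nu=s+1}^rE_n^{(\nu)}(u)\Lambda_n(b-\theta)\Big),& b>1.
\end{cases}
\end{equation}
Here $E_n^{(\nu)}$ is given by \eqref{eq:E}. The quantities $\Lambda_n$ and $\Lambda_n^*$ are given by \eqref{eq:I_II} and \eqref{eq:star_from_plain} in settings I and II, and by \eqref{eq:III} and \eqref{eq:plain_from_star} in setting III. Thus every coefficient of $\Gamma(u)$ is an explicit sign-free multisum.

\begin{lemma}\label{lem:Gamma}
We have $\LL_b(\FF(u))=\Gamma(u)$. Moreover, for every Laurent polynomial $f(Z)=\sum_Jf_JZ^J$,
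\begin{equation}\label{eq:bosonic}
q^{\frac{s(a-b)}{2\theta}}\LL_b\big(f(q^{s/2}Z)\big)
=\sum_{j\in\Z}\Big(q^{\frac{j(d\ell j+ds-\ell a)}{\theta}}f_{(2dj+b-a)/\theta}-q^{\frac{(dj+a)(\ell j+s)}{\theta}}f_{(2dj+b+a)/\theta}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $b>1$ apply $\LL_b$ to Theorem~\ref{thm:base}. For $b=1$ expand the product of the first $s$ factors of \eqref{eq:dissect} in the $\phi_m^*$ by \eqref{eq:P1}. The other factors are symmetric in $z$, so \eqref{eq:floor} lets us replace $\phi_m^*$ by $\phi_m$ under $\LL_1$. We then continue with \eqref{eq:P0}, which produces $E_n^{(s)}$.

Next, $\LL_b(Z^J)$ is non-zero only if $\mu:=b-\theta J=\pm a-2dj$ for some $j\in\Z$. It then equals $\pm q^{\ell(\mu^2-a^2)/(4\theta d)}=\pm q^{\ell j(dj\mp a)/\theta}$. Multiplying by $q^{sJ/2+s(a-b)/(2\theta)}f_J$ and summing gives \eqref{eq:bosonic}.
\end{proof}

After the reflection \eqref{eq:reflect} if necessary, admissible parameters fall into one of three cases.
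\begin{enumerate}[(i)]
\item $d$, $a$ and $b$ are even. We form $\Gamma$ in setting I with $(d/2,a/2,b/2)$ in place of $(d,a,b)$, and $r=\ell$.
\item $d$, $a$, $b$ and $s$ are odd. We form $\Gamma$ in setting II, with $r=\ell$.
\item $d$ and $\ell$ are even, $a$, $b$ and $s$ are odd, and $s\le\ell/2$. We form $\Gamma$ in setting III, with $r=\ell/2$.
\end{enumerate}
Indeed, for odd $d$ the reflection makes $a$ odd, and then $s$ is odd by \eqref{eq:adm}. For even $d$ and odd $a$, both $s$ and $\ell-s$ are odd by \eqref{eq:adm}, and the reflection exchanges them.

\begin{theorem}\label{thm:explicit}
Let $\sigma=\infty$ in case (i), and $\sigma=(s-1)/2$ in cases (ii) and (iii). Then
\begin{equation}\label{eq:A_explicit}
A_N=q^{\frac{N(N-s)}{2}+\frac{(a-b)(2s-a+b)}{8}}\sum_{v\ge0}q^{\frac{v(v+s)}{2}}\qb{\sigma}{v}_q\,[u^{N-v}]\,\Gamma(u).
\end{equation}
\end{theorem}

\begin{proof}
Take $f_J=\tau_N(J)$. In each of the three cases the right-hand side of \eqref{eq:bosonic} is the sum $X_N$ of \eqref{eq:X}, and the power of $q$ on the left is $q^{s(a-b)/4}$. By \eqref{eq:tau},
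\[
q^{sN/2}f(q^{s/2}Z)=[u^N]\frac{(-uq^{(s+1)/2};q)_\infty}{(uq^sZ,u/Z;q)_\infty}=[u^N]\,(-uq^{(s+1)/2};q)_\sigma\,\FF(u),
\]
because $\gamma=0$ in case (i) and $\gamma=1$ in the other two. Lemma~\ref{lem:Gamma} now gives
\[
X_N=q^{\frac{s(a-b)}4-\frac{sN}2}[u^N]\,(-uq^{(s+1)/2};q)_\sigma\,\Gamma(u).
\]
It remains to use \eqref{eq:AX} and \eqref{eq:qbin2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For admissible parameters \eqref{eq:A_explicit} is a sign-free multisum. The series $E_n^{(\nu)}$ need at most $3r$ indices, including $n$. There are at most three more, namely $v$, $\nu$ and the index in \eqref{eq:star_from_plain} or \eqref{eq:plain_from_star}. At most $d-3$ come from \eqref{eq:I_II} or \eqref{eq:III}. The total is at most $3\ell+d$.

Conversely, suppose that every $A_N$, and hence every $X_N$, has non-negative coefficients. Take $N=(a+b)/2$ in \eqref{eq:X}. We have $\tau_N(J)=0$ for $|J|>N$, and $|dj+(b-a)/2|>N$ for $j\ne0$. So the only term with a plus sign is $\tau_N((b-a)/2)$. By \eqref{eq:tau} its exponents are non-negative and lie in $a/2+\Z$. All other terms have non-positive coefficients, and one of them is $-q^{as/2}/(q;q)_N$. Therefore $q^{as/2}$ occurs in $\tau_N((b-a)/2)$. This forces $s\ge0$ and $as\equiv a\pmod2$. The reflection \eqref{eq:reflect} gives the other two conditions in \eqref{eq:adm}.
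\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vacuum}]
For $a=b=1$ the polynomial \eqref{eq:B} is the right-hand side of \eqref{eq:vacuum}, and we are in case (ii) or (iii). By Lemmas~\ref{lem:sym}--\ref{lem:III}, $\Lambda_n(1)=\Lambda_n^*(1)=Y_d(n;Q)/(Q;Q)_n$. Insert this in \eqref{eq:A_explicit}, and expand each $w_i$ in $E_n^{(s)}$ by \eqref{eq:qbin2} with summation index $k_i$.
\end{proof}

To recover Theorem~\ref{thm:BU}, take $d=r=3$. Then $m_3=j_3=k_3=j_1=k_1=0$. Put
\[
n=k_2,\qquad x=m_1-j_2,\qquad y=j_2-k_2,\qquad w=m_2-j_2,\qquad m=x+y+w .
\]
The factors in base $Q$ collapse to $1/((Q;Q)_n(Q;Q)_x(Q;Q)_y(Q;Q)_w)$. We have $N=2m+3n+v$ and, for $0\le v\le\sigma\le1$,
\[
\Phi=2m^2+6mn+6n^2+\sigma(m+3n)+v(2m+3n+1)+y+2w .
\]
Since $(t,tq,tq^2;q^3)_\infty=(t;q)_\infty$, the sum over $x+y+w=m$ equals $1/(q;q)_m$. So $\sigma=0$ and $\sigma=1$ give the two identities of Theorem~\ref{thm:BU}. For $d=4$ and $r=2$ the same substitution, now with $m=y+w$ and $k=x$, gives \eqref{eq:d4}.

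Setting I also applies to the alternating sums that occur in the theory of partitions with prescribed hook differences \cite{ABBBFV}. Again $d$ and $\ell$ need not be coprime.

\begin{corollary}\label{cor:hook}
Let $d\ge2$, $\ell\ge1$, $0\le s\le\ell$, $1\le a,b\le d-1$ and $n\equiv a+b\pmod2$. With $\Gamma$ formed in setting I,
\[
\sum_{j\in\Z}\left(q^{j(d\ell j+ds-\ell a)}\qb{n}{\frac{n+a-b}{2}-dj}_q-q^{(dj+a)(\ell j+s)}\qb{n}{\frac{n-a-b}{2}-dj}_q\right)
=q^{\frac{s(a-b-n)}{2}}(q;q)_n\,[u^n]\Gamma(u).
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:Gamma} to $f(Z)=[t^n]\,1/(tZ,t/Z;q)_\infty$.
\end{proof}

\section{New Infinite Hierarchies}\label{Sec:Hier}

Write
\[
B_{\ell,\rho}(L):=\sum_{j\in\Z}\psi_d(j)\,q^{\frac{d+\ell}{d}\binom j2+\rho j}\qb{2L}{L-j}_q
\]
for the polynomial \eqref{eq:B} with $a=b=1$ and $s=2\rho-1$. By \eqref{eq:AX} and \eqref{eq:X}, the order of $A_N$ at $q=0$ is at least $N^2/2$ minus a constant. So we may let $L\to\infty$ in \eqref{eq:A} coefficient by coefficient, which gives
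\begin{equation}\label{eq:limit}
\sum_{N\ge0}A_N=\frac1{(q;q)_\infty}\sum_{j\in\Z}\left(q^{\frac{pj(dj-1)}2+\rho dj}-q^{\frac{pj(dj+1)}2+\rho(dj+1)}\right),\qquad p=d+\ell .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
The parameters are admissible, since $s$ is odd and $\ell\equiv d\pmod2$. If $p=4\rho$, the sum over $j$ in \eqref{eq:limit} is \eqref{eq:JTP} with $(q,x)\mapsto(q^{d\rho},q^\rho)$, split into the terms $k=-2j$ and $k=2j+1$. If $p=6\rho$, it is \eqref{eq:QPI} with $(q,x)\mapsto(q^{2d\rho},q^\rho)$, where $k=-j$ in the first term and $k=j$ in the second.
\end{proof}

For $d=3$ the sum in \eqref{eq:limit} is a product for all $\ell$ and $\rho$, namely \eqref{eq:QPI} with $(q,x)\mapsto(q^p,q^\rho)$.

The hierarchy of \cite[Theorem 1.9]{BU} also extends to every modulus. Once the seed is available, the argument is that of \cite[Section 4]{BU}.

\begin{theorem}\label{thm:Bailey_hierarchy}
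Let $d\ge3$ and $\ell\ge1$ with $(d-1)\ell$ even, and let $A_N$ be the multisum \eqref{eq:A_explicit} for $a=b=s=1$. For $f\ge1$, $0\le e\le f$ and $L\in\Z_{\ge0}$,
\[
\sum_{\substack{N_1\ge\dots\ge N_f\ge0\\ N\ge0}}
\frac{q^{N_1^2+\dots+N_f^2+N_{f-e+1}+\dots+N_f}\,(q;q)_{2L}\,(q;q)_{n_f}\,A_N}
{(q;q)_{L-N_1}(q;q)_{n_1}\cdots(q;q)_{n_{f-1}}(q;q)_{2n_f}(q;q)_{n_f-N}}
=B_{\ell+2df,\;f+1-e}(L).
\]
\end{theorem}

\begin{proof}
Bailey's lemma \cite{Andrews_multi} contains the summation
\[
\sum_{M\ge0}\frac{q^{M^2}(q;q)_{2L}}{(q;q)_{L-M}(q;q)_{2M}}\qb{2M}{M-j}_q=q^{j^2}\qb{2L}{L-j}_q,
\]
which transforms $B_{\ell,\rho}$ into $B_{\ell+2d,\rho+1}$. Also, for every $\ell$,
\[
B_{\ell,0}(L)-q^LB_{\ell,1}(L)=(1-q^{2L})\sum_{j\in\Z}\psi_d(j)\,q^{\frac{d+\ell}{d}\binom j2}\qb{2L-1}{L-j}_q=0,
\]
because the summand changes sign under $j\mapsto1-j$. So multiplication by $q^L$ followed by the Bailey step takes $B_{\ell,1}$ to $B_{\ell+2d,1}$. Starting from \eqref{eq:A}, perform this combined step $e$ times and then the plain Bailey step $f-e$ times.
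\end{proof}

\section{Outlook}

Theorem~\ref{thm:main} settles the existence of sign-free expansions for the whole family \eqref{eq:B}, but the multisums are not as short as possible. For $d=\ell=3$ and $d=\ell=4$ some indices merge into a single sum in base $q$. We do not know how far this compression can be taken in general.

The summands of $\Gamma(u)$ contain denominators. Hence Corollary~\ref{cor:hook} proves positivity only after division by $(q;q)_n$. In the range where the polynomials themselves are non-negative \cite{ABBBFV}, our method does not produce a formula made of $q$-binomial coefficients alone.

Finally, the two indices in Theorem~\ref{thm:BU} have a meaning for Capparelli's partitions \cite{Kur}. We have not found a comparable interpretation of the indices in \eqref{eq:vacuum} for $d>3$.

\end{document}
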